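\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{qst}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The $\ell_1^n$ problem and degrees of non-reflexivity]
{The asymptotic solution of the $\ell_1^n$ problem for degrees of
non-reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real Banach space $X$ let $R(X)=X^{**}/X$. Let $n(k)$ be the largest
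integer $n$ such that $\ell_1^n$ is finitely representable in every $X$ with
$R^k(X)\neq\{0\}$. The study of this function goes back to Davis, Johnson and
Lindenstrauss, and it was known that $k+1\leq n(k)\leq 2^k$. We prove that
\[
n(k)=k\log_2k+k\log_2\log_2k+o(k).
\]
Both estimates come from counting the choices of signs for which $N$ unit
vectors can have a sum of norm almost $N$.
\end{abstract}

\maketitle

\section*{Introduction}

The bidual quotient of a real Banach space $X$ is the space $R(X)=X^{**}/X$.
Its iterates $R^0(X)=X$, $R^{k+1}(X)=R(R^k(X))$ measure how far $X$ is from
being reflexive: $X$ is non-reflexive when $R(X)\neq\{0\}$, the quotient
$X^{**}/X$ is non-reflexive when $R^2(X)\neq\{0\}$, and so on. These
conditions do not depend on the norm, yet they restrict the isometric geometry
of finite dimensional subspaces. R. C. James proved in \cite{J1} that every
non-reflexive space contains almost isometric copies of $\ell_1^2$, and in
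\cite{J2} that it need not contain such copies of $\ell_1^3$. This leads to the
following problem. What is the largest integer $n(k)$ such that every space $X$
with $R^k(X)\neq\{0\}$ contains almost isometric copies of $\ell_1^{n(k)}$?

The theorems of James say that $n(1)=2$. W. J. Davis, W. B. Johnson and
J. Lindenstrauss \cite{DJL} proved that $n(k)\geq k+1$, and Davis and
Lindenstrauss \cite{DL} that $n(2)\geq4$. Whether $\ell_1^5$, or even every
$\ell_1^n$, must appear when $k=2$ is Question 5 in Lindenstrauss's list of
problems \cite{L}. The spaces of J. Farahat \cite{F}, and later those of
G. Pisier and Q. Xu \cite{PX}, show that $n(k)$ is finite for every $k$. In
December 2026 R. Liu and J. Shen \cite{LS}, whose account of this history we
follow, obtained the estimate $n(k)\leq2^k$. It is exact for $k=1$ and $k=2$.
To our knowledge the best general bounds were thus $k+1\leq n(k)\leq2^k$.

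We show that neither bound has the correct order of growth, and we determine
that order. All logarithms in this paper are to the base $2$.

\begin{thm}\label{A}
Let $k\geq1$ and $N\geq2$ be integers.
\begin{itemize}
\item[(i)] If $k<(N-1)/\log N$, then there is a separable Banach space $X$ with
$R^k(X)\neq\{0\}$ in which $\ell_1^N$ is not finitely representable.
\item[(ii)] If $N$ is larger than an absolute constant and
\[
k\geq\frac{N}{\log N}+\frac{14N}{\log^3N},
\]
then $\ell_1^N$ is finitely representable in every Banach space $X$ with
$R^k(X)\neq\{0\}$.
\end{itemize}
\end{thm}

Solving these inequalities for $N$ gives the growth of $n(k)$.

\begin{thm}\label{B}
As $k\to\infty$ we have $n(k)=k\log k+k\log\log k+o(k)$.
\end{thm}

The proof is an induction on $k$. Instead of asking only whether a space
contains $\ell_1^N$, we keep track of the \emph{sets} of signs $\sigma$ for
which $N$ fixed unit vectors satisfy $\|\sum\sigma_ix_i\|\approx N$. The real
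line allows two choices of signs, while $\ell_1^N$ requires all $2^N$ of them.
We show that one degree of non-reflexivity is worth a factor of about $N$.

In one direction we use the spaces $Y_p(E)$ of \cite{LS}, which satisfy
$E\subset R(Y_p(E))$. We prove that for a suitable $p$ the passage from $E$ to
$Y_p(E)$ multiplies the number of possible signs by at most $N$. The space, the
preparatory Lemmas \ref{scale} and \ref{windows}, and the device of refining
optimal families of intervals are taken from \cite{LS}. The new step is the
counting argument of Proposition \ref{count}. In the other direction we show
that the passage from $R(X)$ to $X$ always allows one to reverse, in addition,
any initial segment of the signs, in an order of the coordinates that we are
free to choose. This is a vector valued version of the shifted alternating sums
of James \cite{J1}. Random orders then produce all signs after almost the least
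conceivable number of steps.

There are five sections. The first collects elementary facts about sets of
signs, bidual quotients and higher duals. Section \ref{spaces} describes the
spaces $Y_p(E)$, and Section \ref{upper} bounds the number of signs that they
realize. Section \ref{lower} finds the signs that every space with
$R^k(X)\neq\{0\}$ realizes. In the last section we deduce Theorems \ref{A} and
\ref{B} and state the questions that remain.

\section{Preliminaries}\label{prelim}

All spaces are real, and $B_X$ is the closed unit ball of $X$. A normed space
$Z$ is finitely representable in $X$ if, for every $\e>0$, every finite
dimensional subspace of $Z$ is $(1+\e)$-isomorphic to a subspace of $X$. We use
two classical results.
\begin{itemize}
\item[(a)] The space $X^{**}$ is finitely representable in $X$. This follows
from the principle of local reflexivity \cite{LR}.
\item[(b)] If for some constant $C$ a space contains $C$-isomorphic copies of
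$\ell_1^n$ for all $n$, then every $\ell_1^n$ is finitely representable in it
\cite{J1,G}.
\end{itemize}

\subsection{Sets of signs}

We write $\Sigma_N=\{-1,1\}^N$. It is a group under coordinatewise
multiplication, with unit $\mathbf 1$. For $S,T\subset\Sigma_N$ we set
$ST=\{\sigma\tau:\sigma\in S,\ \tau\in T\}$.

\begin{definition}
A set $S\subset\Sigma_N$ is \emph{realized} in a normed space $X$ if for every
$\e>0$ there are $x_1,\dots,x_N\in B_X$ such that
\[
\Big\|\sum_{i=1}^N\sigma_ix_i\Big\|\geq N-\e\qquad\text{for all }\sigma\in S.
\]
We denote by $\nu_N(X)$ the largest cardinality of a set realized in $X$.
\end{definition}

Clearly $\nu_N(\R)=2$. If $Z$ is finitely representable in $X$, then every set
realized in $Z$ is realized in $X$.

\begin{remark}\label{ellone}
The space $\ell_1^N$ is finitely representable in $X$ if and only if
$\nu_N(X)=2^N$. One implication is clear. For the other, let $x_1,\dots,x_N$ be
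as in the definition for $S=\Sigma_N$. A functional norming $\sum\sigma_ix_i$
is at least $1-\e$ on each $\sigma_ix_i$. Hence
$\|\sum a_ix_i\|\geq(1-\e)\sum|a_i|$ for all scalars $a_i$.
\end{remark}

\begin{remark}\label{gap}
The group $\Sigma_N$ has only finitely many subsets. Therefore, for every space
$E$ there is $\delta\in(0,1)$ such that, for all $v_1,\dots,v_N\in B_E$, at
most $\nu_N(E)$ elements $\sigma\in\Sigma_N$ satisfy
$\|\sum\sigma_iv_i\|\geq(1-\delta)N$.
\end{remark}

\subsection{The bidual quotient}

Isomorphic spaces have isomorphic bidual quotients. We also need the following
fact from \cite{DJL}.

\begin{lemma}\label{embed}
If $U$ embeds isomorphically into $V$, then $R(U)$ embeds isomorphically into
$R(V)$.
\end{lemma}

\begin{proof}
We may assume that $U$ is a closed subspace of $V$, and identify $U^{**}$ with
$U^{\perp\perp}\subset V^{**}$. For $z\in U^{\perp\perp}$ and $v\in V$ we have
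\[
\dist(v,U)=\sup_{f\in B_{U^\perp}}f(v)
=\sup_{f\in B_{U^\perp}}\langle v-z,f\rangle\leq\|v-z\|.
\]
Thus $\dist(z,V)\leq\dist(z,U)\leq2\dist(z,V)$.
\end{proof}

\subsection{Higher duals}\label{higher}

Let $X^{[0]}=X$ and $X^{[m]}=(X^{[m-1]})^{**}$. Through the canonical
embeddings we regard these spaces as an increasing chain, and we denote its
union by $X^{[\infty]}$. By (a), $X^{[\infty]}$ is finitely representable
in $X$.

For $m\geq1$ let $\iota_m:X^{**}\to X^{[m]}$ be the second adjoint of the
inclusion of $X$ into $X^{[m-1]}$. This operator is weak$^*$-to-weak$^*$
continuous and is the identity on $X$. The next lemma is a vector valued form
of the subadditivity of Brunel and Sucheston \cite{BS}. Such structure in the
higher duals was studied by Perrott \cite{P} and Bellenot \cite{B}.

\begin{lemma}\label{merge}
Let $w_1,\dots,w_m\in X^{**}$ and let $\alpha:\{1,\dots,m\}\to\N$ be
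non-decreasing. Then
\[
\Big\|\sum_{j=1}^m\iota_{\alpha(j)}w_j\Big\|
\leq\Big\|\sum_{j=1}^m\iota_jw_j\Big\|.
\]
Equality holds if $\alpha$ is strictly increasing.
\end{lemma}

\begin{proof}
Set $\alpha(0)=0$ and let $T_0$ be the identity of $X$. We construct
contractions $T_j:X^{[j]}\to X^{[\alpha(j)]}$, each extending the previous one.
The operator $T_{j-1}$ takes its values in the dual space $X^{[\alpha(j)]}$, so
it extends to a weak$^*$-to-weak$^*$ continuous contraction
$T_j:X^{[j]}\to X^{[\alpha(j)]}$. The operators $T_j\iota_j$ and
$\iota_{\alpha(j)}$ are weak$^*$-to-weak$^*$ continuous and agree on $X$, hence
they are equal. It follows that $T_m\iota_j=\iota_{\alpha(j)}$ for all
$j\leq m$, which gives the inequality.

If $\alpha$ is strictly increasing, it has a non-decreasing left inverse
defined on $\{1,\dots,\alpha(m)\}$. Applying the inequality to this map, after
inserting zeros among the $w_j$, gives the reverse inequality.
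\end{proof}

\section{The spaces $Y_p(E)$}\label{spaces}

This section recalls the construction of Liu and Shen \cite{LS}, which is a
renorming of Farahat's construction \cite{F}. For $t>0$ define
$\phi_t:[0,\infty)\to[0,\infty)$ by
\[
\phi_t(s)=0\quad(s\leq t),\qquad
\phi_t(s)=\frac{(s-t)^2}{s}=s-2t+\frac{t^2}{s}\quad(s>t).
\]
It is convex and non-decreasing in $s$, and non-increasing in $t$. Moreover
\begin{equation}\label{phi}
s-2t\leq\phi_t(s)\leq s,\qquad
\phi_{\lambda t}(\lambda s)=\lambda\phi_t(s)\quad(\lambda>0).
\end{equation}

Let $E$ be a Banach space and let $c_{00}(E)$ be the space of finitely
supported $E$-valued sequences. An \emph{interval} is a set $I=[a,b)\cap\N$
with integers $1\leq a<b$. We call $a$ and $b$ its endpoints and write
$\Delta_Ix=x(b)-x(a)$. For $x\in c_{00}(E)$ set
\[
V_t(x)=\max_{\F}\sum_{I\in\F}\phi_t(\|\Delta_Ix\|),
\]
where $\F$ ranges over the finite families of pairwise disjoint intervals. Only
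finitely many different sums occur, so the maximum exists and is continuous
in $t$. The function $V_t$ is even and convex, and
$V_{\lambda t}(\lambda x)=\lambda V_t(x)$.

\begin{definition}
For $1<p<2$ let $d\mu_p(t)=c_p^{-1}t^{p-2}\,dt$ on $(0,\infty)$, where
$c_p=\int_0^1(1-t)^2t^{p-2}\,dt$. The space $Y_p(E)$ is the completion of
$c_{00}(E)$ under the norm given by
\[
\|x\|^p=\int_0^\infty V_t(x)\,d\mu_p(t).
\]
\end{definition}

The integral is finite, since $V_t(x)$ is bounded and vanishes for large $t$.
It is an even convex function of $x$, positively homogeneous of degree $p$. The
choice of $c_p$ gives $\int\phi_t(s)\,d\mu_p(t)=s^p$. Taking one interval which
starts at $j$ and ends beyond the support of $x$, we get $\|x(j)\|\leq\|x\|$.
So the formula does define a norm. The space $Y_p(E)$ is separable if $E$ is,
and a change of variable shows that
\begin{equation}\label{scaling}
\int_0^\infty V_{\lambda t}(x)\,d\mu_p(t)=\lambda^{1-p}\|x\|^p
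\qquad(\lambda>0).
\end{equation}

\begin{proposition}[\cite{LS}]\label{quotient}
The space $E$ embeds isometrically into $R(Y_p(E))$.
\end{proposition}

\begin{proof}
Write $Y=Y_p(E)$. For $e\in E$ let $s_n(e)$ be the sequence equal to $e$ on
$\{1,\dots,n\}$ and to $0$ elsewhere. In a disjoint family at most one interval
gives a non-zero increment of $s_n(e)$, so $\|s_n(e)\|=\|e\|$. Let
$Te\in Y^{**}$ be the weak$^*$ limit of $s_n(e)$ along a fixed free
ultrafilter. Then $T$ is a linear contraction. The coordinate maps $Q_j:Y\to E$
are contractions with $Q_j^{**}Te=e$, and $Q_jy\to0$ for every $y\in Y$. Hence
\[
\|e\|=\lim_j\|Q_j^{**}(Te-y)\|\leq\|Te-y\|\qquad(y\in Y),
\]
and so $e\mapsto Te+Y$ is an isometry.
\end{proof}

\section{Signs realized in the spaces $Y_p(E)$}\label{upper}

The goal of this section is the inequality
$\nu_N(Y_p(E))\leq N\nu_N(E)$ for a suitable $p$. We fix $N\geq2$. Given
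$x_1,\dots,x_N\in c_{00}(E)$ and $\sigma\in\Sigma_N$, we write
\[
y_\sigma=\frac1N\sum_{i=1}^N\sigma_ix_i .
\]
The first two lemmas adapt \cite[Lemma 1]{LS} to an arbitrary set of signs.
They replace the norm by a single function $V_t$.

\begin{lemma}\label{scale}
For every $\gamma\in(0,1)$ there are $p\in(1,2)$ and $L\geq1$ with the
following property. If a non-empty set $S\subset\Sigma_N$ is realized in
$Y_p(E)$, then there are $x_1,\dots,x_N\in c_{00}(E)$ and $t>0$ such that
$\frac1N\sum_iV_t(x_i)=1$ and
\begin{equation}\label{three}
\sum_{\sigma\in S}\Big[L^2\big(1-V_t(y_\sigma)\big)+V_{Lt}(y_\sigma)
+\big(V_{t/2}(y_\sigma)-V_t(y_\sigma)\big)\Big]\leq\gamma .
\end{equation}
Each of the three terms in the bracket is non-negative.
\end{lemma}

\begin{proof}
Let $\eta=\gamma/(6\cdot2^N)$. Choose $p$ with $2^{p-1}-1\leq\eta$, and then
$L\geq1$ with $L^{1-p}\leq\eta$. By density there are $x_i\in c_{00}(E)$ of
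norm at most one such that $\|y_\sigma\|^p\geq1-\eta/L^2$ for all
$\sigma\in S$.

Put $A(t)=\frac1N\sum_iV_t(x_i)$. Convexity gives $V_t(y_\sigma)\leq A(t)$, so
$\frac12\leq\int A\,d\mu_p\leq1$. The function
\[
G(t)=\sum_{\sigma\in S}\Big[L^2\big(A(t)-V_t(y_\sigma)\big)+V_{Lt}(y_\sigma)
+\big(V_{t/2}(y_\sigma)-V_t(y_\sigma)\big)\Big]
\]
is a sum of non-negative terms. By \eqref{scaling},
\[
\int G\,d\mu_p\leq3\eta|S|\leq\frac\gamma2\leq\gamma\int A\,d\mu_p .
\]
Hence there is $t$ with $A(t)>0$ and $G(t)\leq\gamma A(t)$. It remains to
divide $t$ and all the $x_i$ by $A(t)$.
\end{proof}

Let $S$, $t$ and $x_1,\dots,x_N$ be as in Lemma \ref{scale}. For each
$\sigma\in S$ fix a family $\F_\sigma$ which attains the maximum in
$V_t(y_\sigma)$, and discard its intervals that contribute zero. We call the
members of $\F_\sigma$ the \emph{windows} of $\sigma$. Let $\I$ be the disjoint
union of the families $\F_\sigma$, so that every window remembers its $\sigma$.
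For $I\in\F_\sigma$ set
\[
a_I=\|\Delta_Iy_\sigma\|>t .
\]
The window $I$ is \emph{balanced} if $\|\Delta_Ix_i\|\geq a_I/2$ for all $i$,
and \emph{unbalanced} otherwise.

\begin{lemma}\label{windows}
The following hold.
\begin{itemize}
\item[(i)] $\sum_{I\in\F_\sigma}a_I\geq1-\gamma$ for every $\sigma\in S$.
\item[(ii)] $t|\I|\leq4\gamma$.
\item[(iii)] The sum of $a_I$ over all unbalanced windows is at most
$20N\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from $\phi_t(s)\leq s$ and \eqref{three}. For $a>t$ we
have
\[
\phi_{t/2}(a)-\phi_t(a)=t-\frac{3t^2}{4a}\geq\frac t4 .
\]
Using $\F_\sigma$ in the definition of $V_{t/2}(y_\sigma)$, we obtain (ii) from
\eqref{three}.

For (iii) we distinguish three ranges of $a_I$. By (ii), the windows with
$a_I<2t$ contribute at most $8\gamma$. If $a>2Lt$, then $a\leq4\phi_{Lt}(a)$,
so by \eqref{three} the windows with $a_I>2Lt$ contribute at most $4\gamma$.

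To treat the middle range, define for every window $I$
\[
J_I=\frac1N\sum_{i=1}^N\phi_t(\|\Delta_Ix_i\|)-\phi_t(a_I).
\]
Since $\frac1N\sum_i\|\Delta_Ix_i\|\geq a_I$, convexity and monotonicity give
$J_I\geq0$. Also $\sum_{I\in\F_\sigma}J_I\leq1-V_t(y_\sigma)$, and hence
$\sum_{I\in\I}J_I\leq\gamma/L^2$.

Let $I$ be unbalanced, with $2t\leq a\leq2Lt$ for $a=a_I$. The function
\[
r(s)=\phi_t(s)-\phi_t(a)-\phi_t'(a)(s-a)
\]
is non-negative, it is non-increasing on $[0,a]$, and $r(a/2)=t^2/(2a)$. As
$\phi_t'(a)\geq0$, we get
\[
J_I\geq\frac1N\sum_{i=1}^Nr(\|\Delta_Ix_i\|)\geq\frac{t^2}{2Na}
\geq\frac{a}{8NL^2}.
\]
These windows therefore contribute at most $8N\gamma$. The total is at most
$(12+8N)\gamma\leq20N\gamma$.
\end{proof}

We come to the counting argument. We find one place in $\N$ at which every
$\sigma\in S$ has a window. Each $x_i$ has a nearest useful increment to the
left of this place and another to the right, and every such window contains one
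of the two. Which one is decided by the left endpoint of the window, and this
leaves only $N$ possibilities.

\begin{proposition}\label{count}
For every non-zero Banach space $E$ and every $N\geq2$ there is $p\in(1,2)$
such that
\[
\nu_N(Y_p(E))\leq N\,\nu_N(E).
\]
\end{proposition}

\begin{proof}
Let $\delta$ be given for $E$ by Remark \ref{gap}. Let $\gamma\in(0,1)$ be a
small number, depending only on $N$ and $\delta$, which is specified in Step~2.
Take $p$ from Lemma \ref{scale}, and let $S$ be a non-empty set realized in
$Y_p(E)$. We use the notation introduced before Lemma \ref{windows}. For every
window $I\in\F_\sigma$ choose a norm-one functional $f_I\in E^*$ with
$f_I(\Delta_Iy_\sigma)=a_I$.

\smallskip
\emph{Step 1: atoms and their defects.}
Let $\PP$ be the family of intervals between successive distinct endpoints of
windows. We call its members \emph{atoms} and order them from left to right.
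Every window is a union of atoms, and $|\PP|\leq2|\I|$. Define the \emph{mass}
of an atom by
\[
u(P)=\frac1N\sum_{i=1}^N\|\Delta_Px_i\|,
\]
and let $U=\sum_{P\in\PP}u(P)$. By \eqref{phi} we have
$\sum_P\|\Delta_Px_i\|\leq V_t(x_i)+2t|\PP|$ for each $i$. Together with Lemma
\ref{windows}(i) and (ii), this gives
\begin{equation}\label{mass}
1-\gamma\leq U\leq1+16\gamma .
\end{equation}

For $\sigma\in S$, $P\in\PP$ and $1\leq i\leq N$ put
\[
d_\sigma(P,i)=
\begin{cases}
\|\Delta_Px_i\|-\sigma_if_I(\Delta_Px_i)&\text{if }P\subset I\in\F_\sigma,\\
\|\Delta_Px_i\|&\text{if $P$ lies in no window of $\sigma$.}
\end{cases}
\]
These numbers are non-negative. For $I\in\F_\sigma$ we have
\begin{equation}\label{local}
\sum_{P\subset I}u(P)=a_I+\frac1N\sum_{P\subset I}\sum_{i=1}^Nd_\sigma(P,i).
\end{equation}
Summing over all atoms, and using \eqref{mass} and Lemma \ref{windows}(i), we
obtain
\[
\sum_{P,i}d_\sigma(P,i)=N\Big(U-\sum_{I\in\F_\sigma}a_I\Big)\leq17N\gamma .
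\]
Hence the sum $D$ of all the numbers $d_\sigma(P,i)$ is at most $17N2^N\gamma$.

Call an atom $P$ \emph{$i$-good} if
\[
\sum_{\sigma\in S}d_\sigma(P,i)<\delta\,\|\Delta_Px_i\| .
\]
In that case $\Delta_Px_i\neq0$. Since $\delta<1$, the atom $P$ also lies in a
window $I$ of every $\sigma\in S$, and for this window
\begin{equation}\label{good}
\sigma_if_I\Big(\frac{\Delta_Px_i}{\|\Delta_Px_i\|}\Big)>1-\delta .
\end{equation}
Let $M$ be the sum of $\|\Delta_Px_i\|$ over all pairs $(P,i)$ such that $P$ is
not $i$-good. Then $M\leq D/\delta$.

\smallskip
\emph{Step 2: the choice of an atom.}
Call a window \emph{deficient} if, for some $i$, it contains no $i$-good atom.
If such a window $I$ is balanced, then for this $i$
\[
a_I\leq2\|\Delta_Ix_i\|\leq2\sum_{P\subset I}\|\Delta_Px_i\|,
\]
and all the pairs $(P,i)$ in the last sum are counted in $M$. The windows of
one $\sigma$ are disjoint. So, by Lemma \ref{windows}(iii), the sum of $a_I$
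over all deficient windows is at most $20N\gamma+2^{N+1}M$. By \eqref{local},
the atoms that lie in a deficient window have total mass at most
$20N\gamma+2^{N+1}M+D$. The atoms that are not $i$-good for any $i$ have total
mass at most $M$.

Together these two kinds of atoms have mass at most $C\gamma$, where $C$
depends only on $N$ and $\delta$. We choose $\gamma<1/(C+1)$. By \eqref{mass}
there is then an atom $P_0$ which is $i_0$-good for some $i_0$ and lies in no
deficient window. In particular, every $\sigma\in S$ has a window
$I_\sigma\supset P_0$, and $I_\sigma$ contains an $i$-good atom for every $i$.

\smallskip
\emph{Step 3: counting.}
For each $i$ let $P_i^-$ be the last $i$-good atom $P\leq P_0$, and let $P_i^+$
be the first $i$-good atom $P>P_0$, whenever these exist. For $\sigma\in S$ set
\[
T(\sigma)=\{i:\ P_i^-\text{ exists and }P_i^-\subset I_\sigma\}.
\]
Since $P_i^-\leq P_0\subset I_\sigma$, the set $T(\sigma)$ depends only on the
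left endpoint of $I_\sigma$, and it grows as that endpoint moves to the left.
It always contains $i_0$. Thus the sets $T(\sigma)$ form a chain of non-empty
subsets of $\{1,\dots,N\}$, and there are at most $N$ different ones.

If $i\notin T(\sigma)$, then the $i$-good atoms in $I_\sigma$ all lie to the
right of $P_0$. There is at least one, so $P_i^+$ exists and
$P_i^+\subset I_\sigma$.

Fix one set $T$ of the chain. Put $P_i=P_i^-$ for $i\in T$ and $P_i=P_i^+$ for
$i\notin T$, and let
\[
v_i=\frac{\Delta_{P_i}x_i}{\|\Delta_{P_i}x_i\|}\in B_E .
\]
These vectors depend only on $T$. If $T(\sigma)=T$, then all the $P_i$ lie in
$I_\sigma$, and \eqref{good} gives
\[
\Big\|\sum_{i=1}^N\sigma_iv_i\Big\|
\geq\sum_{i=1}^N\sigma_if_{I_\sigma}(v_i)>(1-\delta)N .
\]
By the choice of $\delta$, at most $\nu_N(E)$ elements $\sigma\in S$ have
$T(\sigma)=T$. We conclude that $|S|\leq N\nu_N(E)$.
\end{proof}

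\section{Signs realized in non-reflexive spaces}\label{lower}

For a permutation $\pi$ of $\{1,\dots,N\}$ and $0\leq c\leq N$, define
$\tau_{\pi,c}\in\Sigma_N$ by
\[
\tau_{\pi,c}(i)=-1\ \text{ if }\pi(i)\leq c,\qquad
\tau_{\pi,c}(i)=1\ \text{ if }\pi(i)>c .
\]
We call $C_\pi=\{\tau_{\pi,c}:0\leq c\leq N\}$ the \emph{chain} of $\pi$. We
first show that a space with $R^k(X)\neq\{0\}$ realizes every product of $k$
chains. We then cover $\Sigma_N$ by such a product.

\subsection{Alternating sums}

With the notation of Subsection \ref{higher}, define seminorms on $X^{**}$ by
\[
q_n(w)=\Big\|\sum_{l=1}^{2n}(-1)^l\iota_lw\Big\|\qquad(n\geq1).
\]

\begin{lemma}\label{qn}
Every $q_n$ induces an equivalent norm on $R(X)$. Moreover, at least one of the
following holds.
\begin{itemize}
\item[(i)] Every $\ell_1^N$ is finitely representable in $X$.
\item[(ii)] For every $\e>0$ there is $n$ such that $q_1\leq\e q_n$ on
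$X^{**}$.
\end{itemize}
\end{lemma}

\begin{proof}
The contractions $\iota_1$ and $\iota_2$ agree on $X$, so
$q_1(w)\leq2\dist(w,X)$. For $f\in X^\perp\subset X^{***}$ we have
$\langle\iota_1w,f\rangle=f(w)$ and $\langle\iota_2w,f\rangle=0$. Hence
$q_1(w)\geq\dist(w,X)$.

Let $e_l=\iota_{2l}w-\iota_{2l-1}w$. By Lemma \ref{merge} we have
$\|e_l\|=q_1(w)$. The same lemma shows that deleting a term from $\sum a_le_l$
does not increase its norm: use the map $\alpha$ which sends $2l$ to $2l-1$ and
fixes all other indices. Therefore $q_1\leq q_n\leq nq_1$, which proves the
first assertion. By convexity it also follows that
\[
q_1(w)\max_l|a_l|\leq\Big\|\sum_{l=1}^na_le_l\Big\|\leq2q_n(w)\max_l|a_l| .
\]
Suppose that (ii) fails for some $\e$. Then for every $n$ there is $w$ with
$q_1(w)>\e q_n(w)$, and so $X^{[\infty]}$ contains a $(2/\e)$-isomorphic copy
of $\ell_\infty^n$. Since $\ell_1^m$ is isometric to a subspace of
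$\ell_\infty^{2^m}$, statement (i) follows from (a) and (b) of Section
\ref{prelim}.
\end{proof}

\begin{proposition}\label{lift}
Suppose that $S\subset\Sigma_N$ is realized in $R(X)$ under every equivalent
norm. Then $SC_\pi$ is realized in $X$ for every permutation $\pi$.
\end{proposition}

\begin{proof}
If Lemma \ref{qn}(i) holds, then $X$ realizes all of $\Sigma_N$. So we assume
(ii). Fix $\e>0$ and choose $n$ with $q_1\leq\e q_n$. Applying the hypothesis
to the norm induced by $q_n$, we find $w_1,\dots,w_N\in X^{**}$ with
\[
q_n(w_i)\leq1,\qquad
q_n\Big(\sum_{i=1}^N\sigma_iw_i\Big)\geq N-\e\quad(\sigma\in S).
\]
Define vectors of $X^{[\infty]}$ by
\[
x_i=\sum_{l=1}^{2n}(-1)^l\,\iota_{(l-1)N+\pi(i)}\,w_i .
\]
By Lemma \ref{merge}, $\|x_i\|=q_n(w_i)\leq1$.

Let $\sigma\in S$ and $\tau=\tau_{\pi,c}$, and put
\[
w=\sum_{i=1}^N\sigma_iw_i,\qquad b=\sum_{\pi(i)>c}\sigma_iw_i .
\]
For $1\leq l\leq2n$ and $1\leq j\leq N$, let $\alpha((l-1)N+j)$ be $l$ if
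$j\leq c$, and $l+1$ if $j>c$. The map $\alpha$ is non-decreasing, so Lemma
\ref{merge} gives
\begin{align*}
\Big\|\sum_{i=1}^N\sigma_i\tau(i)x_i\Big\|
&\geq\Big\|\sum_{l=1}^{2n}(-1)^l\big(-\iota_l(w-b)+\iota_{l+1}b\big)\Big\|\\
&=\Big\|-\sum_{l=1}^{2n}(-1)^l\iota_lw+\iota_{2n+1}b-\iota_1b\Big\|\\
&\geq q_n(w)-q_1(b)\ \geq\ N-\e-N\e .
\end{align*}
Thus $SC_\pi$ is realized in $X^{[\infty]}$, and therefore in $X$.
\end{proof}

\begin{corollary}\label{product}
If $R^k(X)\neq\{0\}$, then $C_{\pi_1}\cdots C_{\pi_k}$ is realized in $X$ for
all permutations $\pi_1,\dots,\pi_k$.
\end{corollary}

\begin{proof}
We use induction on $k$, for all spaces at once. For $k=0$ the product is
$\{\mathbf 1\}$, which is realized in every non-zero space. If
$R^{k+1}(X)\neq\{0\}$, then every renorming $E$ of $R(X)$ satisfies
$R^k(E)\neq\{0\}$. So $C_{\pi_1}\cdots C_{\pi_k}$ is realized in $E$, and
Proposition \ref{lift} applies.
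\end{proof}

\begin{remark}
If $S$ is realized, then so is $S\cup(-S)$. Take $N=4$, let $\pi$ be the
identity and let $\tau=(-1,1,-1,1)$. One checks that
$\pm C_\pi\{\mathbf 1,\tau\}=\Sigma_4$. Since $\{\mathbf 1,\tau\}$ lies in a
chain, Corollary \ref{product} recovers the inequality $n(2)\geq4$ of
\cite{DL}.
\end{remark}

\subsection{Products of chains}

We use two standard tools for covering problems: a second moment estimate,
followed by a few random translations.

\begin{lemma}\label{beta}
Let $A\subset\{1,\dots,N\}$ have $j$ elements, let $\pi$ be a uniformly random
permutation, and set
\[
\beta_j=\E\Big(\frac1{N+1}\sum_{c=0}^N\prod_{i\in A}\tau_{\pi,c}(i)\Big)^2 .
\]
Then
\[
\beta_j\leq\frac{N-j+1}{(N+1)(j+1)} .
\]
\end{lemma}

\begin{proof}
We may assume that $j\geq1$. Put $M=N+1$ and $m=j+1$. For $0\leq r\leq j$ let
$g_r$ be the number of $c\in\{0,\dots,N\}$ such that exactly $r$ elements of
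$\pi(A)$ are at most $c$. Then $(g_0,\dots,g_j)$ is uniformly distributed among
the $\binom{M-1}{m-1}$ compositions of $M$ into $m$ positive parts.

There are $g_r$ ways to split $g_r+1$ into two positive parts. Hence, for
$r\neq s$, the sum of $g_rg_s$ over all these compositions is the number of
compositions of $M+2$ into $m+2$ positive parts. It follows that
\[
\E(g_rg_s)=\binom{M+1}{m+1}\Big/\binom{M-1}{m-1}=\frac{M(M+1)}{m(m+1)} .
\]
Let $G_0$ and $G_1$ be the sums of the $g_r$ over even and odd $r$,
respectively. The sum over $c$ in the statement is $G_0-G_1$, and $G_0+G_1=M$.
The product $G_0G_1$ consists of at least $(m^2-1)/4$ terms $g_rg_s$. Thus
\[
M^2\beta_j=M^2-4\,\E(G_0G_1)\leq M^2-\frac{(m-1)M(M+1)}{m}
=\frac{M(M-m+1)}{m}. \qedhere
\]
\end{proof}

\begin{proposition}\label{cover}
For all sufficiently large $N$ there are an integer
$k\leq N/\log N+14N/\log^3N$ and permutations $\pi_1,\dots,\pi_k$ such that
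$C_{\pi_1}\cdots C_{\pi_k}=\Sigma_N$.
\end{proposition}

\begin{proof}
Let $h=\lceil N/\log N+13N/\log^3N\rceil$. We claim that
\begin{equation}\label{small}
\sum_{j=1}^N\binom Nj\beta_j^{\,h}\longrightarrow0\qquad(N\to\infty).
\end{equation}
By Lemma \ref{beta}, $\beta_j\leq1/(j+1)$. Also $h\log N\geq N$. We split the
sum into three ranges.

The terms with $j\leq N^{0.9}$ add up to at most $(N+1)^{N^{0.9}}2^{-h}$, which
tends to zero.

For $N^{0.9}<j<N/4$ we have $\beta_j^{\,h}\leq2^{-0.9N}$. The usual entropy
bound gives $\sum_{j\leq N/4}\binom Nj\leq2^{0.82N}$, so these terms add up to
at most $2^{-0.08N}$.

For $j\geq N/4$, Lemma \ref{beta} gives
\[
\beta_j\leq\frac1N\Big(1+\frac{N-2j}{j+1}\Big)
\leq\frac1N\exp\Big(\frac{4|N-2j|}{N}\Big).
\]
For $\lambda>0$ we have
\[
\sum_{j=0}^N\binom Nje^{\lambda|N-2j|}\leq2(2\cosh\lambda)^N
\leq2^{N+1}e^{N\lambda^2/2}.
\]
Taking $\lambda=4h/N$, we see that the terms in the third range add up to at
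most $2^{N+1}e^{8h^2/N}N^{-h}$. The logarithm of this number is at most
\[
1+\big(8\log e-13+o(1)\big)\frac{N}{\log^2N},
\]
which tends to $-\infty$ because $8\log e<12$. This proves \eqref{small}.

Now let $\pi_1,\dots,\pi_h$ be independent uniformly random permutations. For
$c\in\{0,\dots,N\}^h$ put $\chi_c=\prod_{l=1}^h\tau_{\pi_l,c_l}$. Let $c$ and
$c'$ be uniform, and independent of each other and of the permutations. The
indicator of the event $\chi_c=\chi_{c'}$ equals
$2^{-N}\prod_i(1+\chi_c(i)\chi_{c'}(i))$. Expanding the product and using
\eqref{small}, we get for large $N$
\[
\mathbb P(\chi_c=\chi_{c'})
=2^{-N}\sum_{j=0}^N\binom Nj\beta_j^{\,h}\leq2^{1-N}.
\]
Fix permutations for which the conditional probability is at most $2^{1-N}$. By
the Cauchy--Schwarz inequality, $\chi_c$ then takes at least $2^{N-1}$ values.
In other words, the complement of $C_{\pi_1}\cdots C_{\pi_h}$ has density at
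most $1/2$ in $\Sigma_N$.

Suppose that the complement of a set $T\subset\Sigma_N$ has density $\rho$. The
density of the complement of $T\cup T\tau$, averaged over $\tau\in\Sigma_N$, is
$\rho^2$. Every pair $\{\mathbf 1,\tau\}$ lies in a chain. So there is $\pi$
such that the complement of $TC_\pi$ has density at most $\rho^2$. After
$\lfloor\log N\rfloor+1$ such steps the density is less than $2^{-N}$, that is,
the complement is empty. For large $N$ the number
$k=h+\lfloor\log N\rfloor+1$ satisfies the required bound.
\end{proof}

\section{The main result and some questions}\label{final}

\begin{proof}[Proof of Theorem \ref{A}]
(i) Let $X_0=\R$. Given $X_j$, let $X_{j+1}=Y_p(X_j)$, where $p$ is provided by
Proposition \ref{count} for $X_j$ and $N$. These spaces are separable. By
Proposition \ref{quotient}, $X_j$ embeds into $R(X_{j+1})$. Applying Lemma
\ref{embed} $j$ times, we see that $R^j(X_j)$ embeds into $R^{j+1}(X_{j+1})$.
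Hence $R^k(X_k)\neq\{0\}$. On the other hand,
\[
\nu_N(X_k)\leq N^k\nu_N(\R)=2N^k<2^N .
\]
By Remark \ref{ellone}, $\ell_1^N$ is not finitely representable in $X_k$.

(ii) If $R^k(X)\neq\{0\}$, then $R^j(X)\neq\{0\}$ for all $j\leq k$. By
Proposition \ref{cover} and Corollary \ref{product}, the set $\Sigma_N$ is
realized in $X$. The conclusion follows from Remark \ref{ellone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $n=n(k)$. By Theorem \ref{A}, $n$ is finite and tends to infinity with
$k$, and part (i) gives $n\leq1+k\log n$. The conclusion of part (ii) fails for
$N=n+1$. So for large $k$ its hypothesis fails too, and
\[
n+1>\frac{k\log(n+1)}{1+14/\log^2(n+1)}\geq k\log n-\frac{14k}{\log n}.
\]
In particular $n\geq k$ for large $k$, and
\begin{equation}\label{implicit}
n=k\log n+O(k/\log k).
\end{equation}
Taking logarithms gives $\log n=\log k+\log\log n+o(1)$. Hence
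$\log n/\log k\to1$, and so $\log\log n=\log\log k+o(1)$. Substituting in
\eqref{implicit}, we obtain $n=k\log k+k\log\log k+o(k)$.
\end{proof}

\begin{remark}
Theorem \ref{A}(i) holds for all $k$ and $N$, and it gives $n(k)<2^k$ for every
$k\geq5$. For example, $n(5)\leq23$ and $n(10)\leq60$. For $k=2,3,4$ the bound
$2^k$ of \cite{LS} remains the better one.
\end{remark}

Our results determine $n(k)$ up to an error $o(k)$, but they do not give its
exact value for any $k\geq3$.

\begin{qst}
What is $n(3)$? In particular, does $R^3(X)\neq\{0\}$ imply that $\ell_1^8$ is
finitely representable in $X$?
\end{qst}

By Corollary \ref{product}, a purely combinatorial quantity bounds $n(k)$ from
below, and our proof shows that it has the same asymptotic expansion.

\begin{qst}
Is $n(k)$ equal to the largest $N$ for which there are permutations
$\pi_1,\dots,\pi_k$ with $\pm C_{\pi_1}\cdots C_{\pi_k}=\Sigma_N$?
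\end{qst}

\end{document}
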